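\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}

\title{Sign Changes of Multiplicative Functions\\ Beyond the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be completely multiplicative with values $\pm1$, and suppose that the primes with $f(p)=-1$ have density $\kappa\in(0,1)$, $\kappa\ne1/2$, with a modest error term. We prove that, for large $x$ and $q$, the function $f$ changes sign in $(x,x+x^{5/11+\eps}]$, changes sign at a positive proportion of the integers in $(x,x+x^{2/3+\eps}]$, and takes both signs below $q^{11/6+\eps}$ in every reduced class modulo $q$. The exponents previously available were $1/2$, $1$ and $2$. For any $f$ that is negative at some small prime, we show that too few sign changes in one short interval force a power saving in the sums of $f$ over arithmetic progressions.
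\end{abstract}

\section{Introduction}

Throughout, $f$ is a completely multiplicative function with values $\pm1$, not identically $1$. How often must $f$ change sign in a given interval? We study
$$
S(x,H)=\#\{x<n\le x+H\ :\ f(n)=-f(n+1)\}.
$$

For long intervals the order of magnitude is known. Harman, Pintz and Wolke \cite{HPW} found $x/(\log x)^{7+o(1)}$ sign changes up to $x$ for the Liouville function $\lambda$, and Croot \cite{Croot} found $x\exp(-(\log x)^{1/2+o(1)})$ for every $f$ of mean zero. Matom\"aki and Radziwi\l\l\ \cite[Corollary 3]{MR} obtained the expected bound $\gg x$. The two-point Chowla and Elliott conjectures are proved in the recent preprint \cite{OpenAI}.

For short intervals much less is known. By \cite[Corollary 5]{MR}, there is a sign change in every interval of length $C\sqrt x$. The bound for long intervals also gives
\begin{equation}\label{old}
S(x,H)\gg H^2/x\qquad(C\sqrt x\le H\le x).
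\end{equation}
Indeed, there are $\gg H$ integers $v\asymp H$, $v\le H/4$, with $f(v)\ne f(v+1)$. Each yields a sign change in $[av,av+a)$, where $a=\lfloor x/v\rfloor+1\ll x/H$, and a given sign change arises at most once for each $a$. Note that (\ref{old}) is a positive proportion only when $H\asymp x$.

In a reduced class modulo $q$, Matom\"aki and Ter\"av\"ainen \cite{MT}, improving on Ford and Radziwi\l\l\ \cite{FR}, find both signs below $q^{2+\eps}$, even at squarefree integers, unless $f$ is very close to a real character. Such a progression again has about $\sqrt x$ terms of size $x$.

These limits are forms of the square-root barrier. For complex-valued functions the barrier is real: if $x$ is an integer and $c$ is small, then $n^{2\pi ix}$ is nearly constant on $(x,x+c\sqrt x]$, and its consecutive values are close throughout $(x,x+cx]$. When $\sum_{f(p)=-1}1/p$ converges, results on $\mathcal B$-free numbers \cite{KRW} give a sign change in intervals of length $x^{7/17+\eps}$, but then $f$ has non-zero mean.

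We pass all three limits by a power for a large class of functions of mean zero.

\begin{thm}\label{T1}
Suppose that
\begin{equation}\label{density}
\sum_{p\le t,\ f(p)=-1}\log p=\kappa t+O\Big(\frac{t}{\log^3t}\Big),
\qquad 0<\kappa<1,\quad \kappa\ne\frac12 .
\end{equation}
Let $\eps>0$, and let $x$ and $q$ be large in terms of $f$ and $\eps$. Then:

\smallskip
{\rm(a)} $f$ takes both signs in $(x,x+x^{5/11+\eps}]$;

{\rm(b)} $S(x,H)\gg_{f,\eps}H$ whenever $x^{2/3+\eps}\le H\le x$;

{\rm(c)} $f$ takes both signs on the integers $n\le q^{11/6+\eps}$ in every reduced class modulo $q$.
\end{thm}

For example, the negative primes may be any Chebotarev set of density other than $0$, $1/2$ and $1$. Part (a) comes from the following result, which is uniform in $f$ and assumes no regularity on the primes.

\begin{thm}\label{T2}
For every $\eps\in(0,1/100)$ there is $\delta>0$ such that the following holds when $x$ is large in terms of $\eps$. Suppose that $f(p)=-1$ for some $p\le x^\delta$. Call $f$ \emph{biased at $y$} if
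$$
\Big|\sum_{n\in P}f(n)\Big|\ge yx^{-\delta}
$$
for some arithmetic progression $P\subseteq[1,y]$.

\smallskip
{\rm(a)} If $f$ is biased at $x^{5/11}$, then $f$ takes both signs in $(x,x+x^{5/11+\eps}]$.

{\rm(b)} If $\sqrt x\le H\le x$ and $f$ is biased at $Hx^{-\eps}$, then
\begin{equation}\label{count}
S(x,H)+1\ \ge\ x^{-3\eps}\min\{H,\ (H^2/x)^2\}.
\end{equation}
\end{thm}

\noindent{\bf Remark:} We do not break the barrier for every $f$. Theorem \ref{T2} says nothing about functions with a power saving in all progressions. On the generalized Riemann hypothesis $\lambda$ is such a function, and we obtain no improvement for it. Among the functions for which $f(p)$ depends only on $p$ modulo a fixed integer, this is essentially the only exception. We show in Section \ref{deduce} that both conclusions of Theorem \ref{T2} hold for all large $x$, unless $f(p)=-\chi(p)$ for some real character $\chi$ and all large $p$.

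\medskip
The method is to evaluate one sum in two ways. Suppose that $f=c$ on a short interval $I$, and sum $f(m)$ over factorizations $uabm\in I$, with $u$ fixed. The variable $b$ carries no coefficient. Summing over it shows that the total is a positive multiple of the mean of $f$ on the range of $m$.

On the other hand, $f(m)=cf(u)f(a)f(b)$ in every term. After this substitution it is $m$ that carries no coefficient, and summing over $m$ gives $f(u)$ times a slowly varying function of $u$. We take $u=v$ and $u=v+1$, where $f(v)=-f(v+1)$, and add. It follows that the mean of $f$ is smaller than a negative power of $x$. Under (\ref{density}) that mean has size $(\log x)^{-2\kappa}$, which is a contradiction.

We know of no earlier use of this double evaluation for sign changes, but its tools are classical. Transporting sign changes by dilation, and comparing with a long average of $f$, are features of Croot's argument \cite{Croot}. Lemmas \ref{L1} and \ref{L5} are bilinear remainder estimates of the kind used by Halberstam, Heath-Brown and Richert \cite{HHR} and by Iwaniec \cite{Iw}. Lemma \ref{L4} is a form of the Kubilius model. We prove the versions that we need.

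\section{Proof of Theorems \ref{T1} and \ref{T2}.}\label{deduce}

Fix $\eps\in(0,1/100)$ and put $Z=x^\delta$. In an expression $Z^{O(1)}$ the exponent is bounded absolutely, and we take $\delta$ so small that each such factor is at most $x^{\eps/6}$. Since $x$ is large, the divisor function satisfies $\tau(n)\le Z$ for $n\le 3x$. We write $e(t)=e^{2\pi it}$, and $a\sim A$ means $A<a\le2A$.

We shall use an integer $v$ such that
\begin{equation}\label{v}
Z^4\le v\le2Z^5,\qquad f(v+1)=-f(v),
\end{equation}
and a progression $\cM=\{M<m\le M':m\equiv\rho\pmod r\}$ such that
\begin{equation}\label{M}
r\le2Z,\qquad \frac y{2Z}\le M<M'\le\min(2M,y),\qquad
|\sigma|\ge Z^{-2},
\end{equation}
where $\sigma=\sum_{m\in\cM}f(m)/m$. The theorems rest on four propositions.

\begin{prop}\label{P1}
If (\ref{v}) and (\ref{M}) hold with $y=x^{5/11}$, then $f$ is not constant on $(x,x+x^{5/11+\eps}]$.
\end{prop}

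\begin{prop}\label{P2}
If $\sqrt x\le H\le x$, and (\ref{v}) and (\ref{M}) hold with $y=Hx^{-\eps}$, then (\ref{count}) holds.
\end{prop}

\begin{prop}\label{P3}
If (\ref{density}) holds, then $S(x,x^{2/3+\eps})\gg_{f,\eps}x^{2/3+\eps}$ for all large $x$.
\end{prop}

\begin{prop}\label{P4}
Let $q$ be large in terms of $\eps$, and let $y=q^{5/6+\eps}$. Suppose that $f(p_0)=-1$ for some prime $p_0\le q^\delta$ not dividing $q$, and that $|\sum_{n\le y}f(n)|\ge yq^{-\delta}$. Then $f$ takes both signs on the integers $n\le q^{11/6+3\eps}$ in every reduced class modulo $q$.
\end{prop}

To prove Theorem \ref{T2}, it suffices to find $v$ and $\cM$. If $f(p)=-1$ with $p\le Z$, then $f$ has opposite signs at $\lceil Z^4\rceil$ and $p\lceil Z^4\rceil$. This gives (\ref{v}).

Now let $P$ be a progression showing that $f$ is biased at $y$. It has at least $y/Z$ terms, so its common difference is at most $2Z$. Discard the terms up to $y/(2Z)$, and split the rest into at most $2\log x$ dyadic blocks. On one block, $|\sum f(m)|\ge y/(4Z\log x)$. By partial summation, an initial segment $\cM$ of this block has $|\sigma|\ge1/(8Z\log x)\ge Z^{-2}$. This gives (\ref{M}), and Propositions \ref{P1} and \ref{P2} yield Theorem \ref{T2}.

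For Theorem \ref{T1} we use the following case of a theorem of Granville and Koukoulopoulos \cite[Theorem 1]{GK}. Suppose that $g$ is completely multiplicative, $|g|\le1$, and $\sum_{p\le t}g(p)\log p=\alpha t+O(t/\log^3t)$ with $\alpha\notin\{0,-1\}$. Then
\begin{equation}\label{LSD}
\sum_{n\le t}g(n)=\frac{c_0+o(1)}{\Gamma(\alpha)}\,t(\log t)^{\alpha-1},
\qquad
c_0=\prod_p\frac{(1-1/p)^\alpha}{1-g(p)/p}\ne0 .
\end{equation}
Under (\ref{density}), this applies to $f$ with $\alpha=1-2\kappa$. So $f$ is biased at $x^{5/11}$, and (a) follows.

For (b), apply Proposition \ref{P3}, with $\eps/2$ in place of $\eps$, to consecutive subintervals of $(x,x+H]$. For (c), apply Proposition \ref{P4} with $\eps/3$ in place of $\eps$. The prime $p_0$ exists because the negative primes have positive density and $q$ has $O(\log q)$ prime factors. \qed

\medskip
To justify the Remark, write $f(p)=\sum_\chi\alpha_\chi\overline\chi(p)$ for large $p$, where $\chi$ runs over the characters to a fixed modulus. Parseval's identity gives $\sum|\alpha_\chi|^2=1$. If every $\alpha_\chi$ lies in $\{0,-1\}$, then $f(p)=-\chi(p)$ for a single character, which must be real. Otherwise (\ref{LSD}) applies to some $f\chi$, by the prime number theorem in progressions. Then some residue class supplies the bias required in Theorem \ref{T2}.

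\section{Proof of Proposition \ref{P1}.}

Fix a smooth function $\Phi\ge0$, supported in $(0,1)$, with integral $1$. Put $A=x^{1/11}$. The following lemma, like the later ones, is proved in Section \ref{lemmas}.

\begin{lem}\label{L1}
Let $X$, $L$ and $B$ be within a factor $Z^{10}$ of $x$, $x^{5/11+\eps}$ and $x^{5/11}$ respectively, and let $r\le2Z$. For each $a\sim A$, let $J_a$ be a subinterval of $[B,4B]$. If $|\xi_a|,|\eta_b|\le1$, then
$$
\sum_{a\sim A}\sum_{b\in J_a}\xi_a\eta_b
\bigg(\sum_{m\equiv\rho\ (r)}\Phi\Big(\frac{abm-X}L\Big)-\frac L{rab}\bigg)\ll Lx^{-\eps/3}.
$$
\end{lem}

Let $H=x^{5/11+\eps}$, and suppose that $f(n)=c$ for all $n\in(x,x+H]$. For $u\in\{v,v+1\}$, put $X_u=x/u$, $L_u=H/u$, and
$$
\Sigma_u=\frac1{L_u}\sum_{a\sim A}\ \sum_{b\ge1}\ \sum_{m\in\cM}f(m)\,\Phi\Big(\frac{abm-X_u}{L_u}\Big).
$$

First we sum over $b$. Apply Lemma \ref{L1} with the letters $b$ and $m$ interchanged, with $B=M$ and modulus $1$, and with coefficients $1$ and $f(m)1_{\cM}(m)$. This gives
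\begin{equation}\label{first}
\Sigma_u=\sigma\sum_{a\sim A}\frac1a+O(x^{-\eps/3}).
\end{equation}

Next we sum over $m$. Every non-zero term has $x<uabm<x+H$, and hence
$$
f(m)=cf(u)f(a)f(b).
$$
After this substitution, we replace the condition $M<m\le M'$ by $M<X_u/(ab)\le M'$. In a non-zero term satisfying either condition,
$$
0<m-\frac{X_u}{ab}<\frac{H}{x}\cdot\frac{X_u}{ab}\le\frac{Hy}{x}<1.
$$
So at most two values of $m$ are affected. Each occurs in $O(ZL_u/M)$ terms, by the divisor bound, and $\Sigma_u$ changes by $O(Z/M)$.

The new condition says that $b$ lies in
$$
J_{a,u}=\Big[\frac{X_u}{aM'},\ \frac{X_u}{aM}\Big).
$$
Lemma \ref{L1}, with $B=X_u/(4AM)$ and coefficients $f(a)$ and $f(b)$, now gives
\begin{equation}\label{second}
\Sigma_u=cf(u)G_u+O(x^{-\eps/3}),\qquad
G_u=\frac1r\sum_{a\sim A}\frac{f(a)}a\sum_{b\in J_{a,u}}\frac{f(b)}b .
\end{equation}

The endpoints of $J_{a,v}$ and $J_{a,v+1}$ differ by the factor $1+1/v$. Therefore
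$$
G_v-G_{v+1}\ll 1/v+1/B\ll Z^{-4}.
$$
Since $f(v+1)=-f(v)$, equation (\ref{second}) shows that $\Sigma_v+\Sigma_{v+1}\ll Z^{-4}$. But (\ref{first}) and (\ref{M}) show that $|\Sigma_v+\Sigma_{v+1}|\gg Z^{-2}$. This is a contradiction. \qed

\section{Proof of Proposition \ref{P2}.}

To count sign changes, we construct a weight that correlates with $f$ but has small sums over most short blocks. The next lemma shows that this suffices.

\begin{lem}\label{L2}
Let $I=(x,x+H]$ with $H\ge1$, let $h$ be a positive integer, and suppose that $|\beta(n)|\le R$ for $x<n\le x+H+h$. Then
$$
\sum_{n\in I}f(n)\beta(n)\ll
\frac{\sqrt H}h\bigg(\sum_{n\in I}\Big|\sum_{0\le j<h}\beta(n+j)\Big|^2\bigg)^{1/2}
+hR\,\big(S(x,H)+1\big).
$$
\end{lem}

We work in $I=(x,x+H_0]$, where $H_0=HZ^{-4}$. Let $J$ be the set of integers $d$ with $M<x/(vd)\le M'$, and define
$$
\beta(n)=\sum_{u\in\{v,v+1\}}uf(u)\sum_{d\in J}f(d)\,1_{n\equiv ud\rho\ (udr)} .
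$$
The congruence says that $n=udm$ with $m\equiv\rho\pmod r$. Thus $\beta(n)\ll v\tau(n)\ll Z^6$ for $n\le3x$, and
$$
\sum_{n\in I}f(n)\beta(n)=\sum_u u\sum_{d\in J}\ \sum_{\substack{m\equiv\rho\ (r)\\ udm\in I}}f(m).
$$

If $udm\in I$, then $m=(x/(vd))(1+O(Z^{-4}))$. So replacing the condition $d\in J$ by $M<m\le M'$ affects $O(MZ^{-4})$ values of $m$. For each $m$ there are $H_0/(um)+O(1)$ values of $d$ with $udm\in I$. Since $vM\ll H_0Z^{-4}$, we obtain
\begin{equation}\label{corr}
\sum_{n\in I}f(n)\beta(n)=2\sigma H_0+O(H_0Z^{-4}).
\end{equation}

Now expand the congruences in additive characters. Their moduli are at most $Q=8Z^2x/y$, so
$$
\beta(n)=\sum_{q\le Q}\ \sum_{\substack{0\le t<q\\ (t,q)=1}}c(t/q)\,e(tn/q).
$$
The constant term vanishes, because
$$
c(0)=\big(f(v)+f(v+1)\big)\sum_{d\in J}\frac{f(d)}{dr}=0.
$$
As $J$ lies in a dyadic range, the multiples of any $q'$ in $J$ have reciprocal sum at most $2/q'$. Hence
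$$
|c(t/q)|\le\sum_u\sum_{\substack{d\in J\\ q\mid udr}}\frac1{dr}\le\sum_u\frac{2(q,ur)}{qr}\ll\frac vq .
$$

If $h'$ is the least non-negative residue of $h$ modulo $q$, then
$$
\sum_{t=1}^{q-1}\Big|\sum_{0\le j<h}e(tj/q)\Big|^2=h'(q-h')\le hq .
$$
The fractions $t/q$ are $Q^{-2}$-spaced modulo $1$. The dual form of the large sieve \cite[Theorem 7.7]{IK} therefore gives
$$
\sum_{n\in I}\Big|\sum_{0\le j<h}\beta(n+j)\Big|^2
\ll(H_0+Q^2)\sum_{2\le q\le Q}\frac{v^2}{q^2}\,hq
\ll(H_0+Q^2)Z^{10}h\log x .
$$

Take $h=\lceil Z^{16}(1+Q^2/H_0)\rceil$, which is less than $x$. In Lemma \ref{L2}, applied to $I$, the first term is $O(H_0Z^{-3}\sqrt{\log x})$. The left side has size $\gg H_0Z^{-2}$, by (\ref{corr}). It follows that
$$
S(x,H_0)+1\gg\frac{H_0}{Z^8h}\gg Z^{-O(1)}\min\Big\{H,\frac{H^2y^2}{x^2}\Big\}.
$$
Since $y=Hx^{-\eps}$, this implies (\ref{count}). \qed

\section{Proof of Proposition \ref{P3}.}\label{positive}

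To obtain a positive proportion, we need a bounded weight whose correlation with $f$ is $\gg H$. We arrange this by removing the effect of the small primes.

Let $\alpha=1-2\kappa$, let $s$ be a large constant, and put
$$
H=x^{2/3+\eps},\qquad I=(x,x+H],\qquad z=x^{\eps/(16s)},\qquad V=\prod_{p\le z}\Big(1-\frac1p\Big).
$$
Implied constants may depend on $f$ and $\eps$, but not on $s$ or on the block length $h$. We take $x$ large in terms of all four. Note that $V\log x\asymp s$.

Call an integer \emph{rough} if it has no prime factor up to $z$. Write $n=n_\flat n_\sharp$, where $n_\flat$ is $z$-smooth and $n_\sharp$ is rough, and put $f_\flat(n)=f(n_\flat)$ and $f_\sharp(n)=f(n_\sharp)$.

We use the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK} in the following form. Remove $\omega(p)\le\min(2,p-1)$ residue classes modulo each $p\le z$ from the integers in an interval of length $N$. Then the number left is
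\begin{equation}\label{FL}
N\prod_{p\le z}\Big(1-\frac{\omega(p)}p\Big)\big(1+O(e^{-s})\big)+O(z^{2s}).
\end{equation}

\begin{lem}\label{L3}
Suppose that $M_1\ge\sqrt x$ and $M_2=M_1x^{\eps/4}\le x$. If $s$ is large enough, then
$$
\operatorname{sgn}(\alpha)\sum_{M_1<m\le M_2}\frac{f_\sharp(m)}m\gg s^{\alpha-1}\log x .
$$
\end{lem}

\begin{lem}\label{L4}
For each $j\ge1$ there is $c_j=c_j(f,z,s)\in[-1,1]$ with the following property. If $P$ is a progression of $N\ge z^{8s}$ positive integers with rough common difference, then, uniformly in $j$ and $P$,
$$
\sum_{n\in P}f_\flat(n)f_\flat(n+j)=N\big(c_j+O(e^{-s})\big).
$$
\end{lem}

Let $\ell$ run over the primes in $(x^{\eps/8},x^{\eps/4}]$. By (\ref{density}), the primes of each sign in this range have reciprocal sum $\asymp1$. So there are weights $0\le\nu_\ell\ll1$ such that
\begin{equation}\label{nu}
\sum_\ell\frac{\nu_\ell}\ell=1,\qquad\sum_\ell\frac{\nu_\ell f(\ell)}\ell=0 .
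\end{equation}
Let $\cK$ be the set of rough integers in $(K_1,K_2]$, where $K_1=x^{1/3-3\eps/4}$ and $K_2=x^{1/3-\eps/2}$. By (\ref{FL}), $\sum_{k\in\cK}1/k\ll s$. Define
$$
\beta(n)=f_\flat(n)\sum_\ell\ \sum_{\substack{k\in\cK\\ \ell k\mid n}}\nu_\ell f(\ell k).
$$
An integer $n\le3x$ has $O(s)$ prime factors exceeding $z$, counted with multiplicity. Hence $|\beta(n)|\le R$ in this range, where $R$ depends on $s$ but not on $x$.

We first estimate the correlation with $f$. If $n=\ell km$, then $f(n)f_\flat(n)f(\ell k)=f_\sharp(m)$, because $\ell k$ is rough. Thus
$$
\sum_{n\in I}f(n)\beta(n)=\sum_\ell\nu_\ell\sum_mf_\sharp(m)\,\#\{k\in\cK:\ell km\in I\}.
$$
Those $m$ with $x\le\ell K_im\le x+H$ for $i=1$ or $2$ have reciprocal sum $O(H/x)$, and contribute $O(H^2/x)$ in all. For every other $m$ that occurs, $k$ runs over the rough integers in an interval of length $H/(\ell m)\ge x^{\eps/4}=z^{4s}$. By (\ref{FL}), the sum equals
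$$
HV\sum_\ell\frac{\nu_\ell}\ell
\bigg(\sum_{x/(\ell K_2)<m\le x/(\ell K_1)}\frac{f_\sharp(m)}m+O(e^{-s}\log x)\bigg)+O(H^2/x).
$$
By Lemma \ref{L3} and (\ref{nu}), we conclude that, for large $s$,
\begin{equation}\label{corr2}
\Big|\sum_{n\in I}f(n)\beta(n)\Big|\gg Hs^\alpha\ge H/s .
\end{equation}

Next let $1\le j<h$, and let $I'\subseteq(x,3x]$ be an interval of length $H$. Expand $\sum_{n\in I'}\beta(n)\beta(n+j)$, and write $d=\ell k$ and $d'=\ell'k'$ for the divisors of $n$ and $n+j$ that appear. If $(d,d')>1$, there are no such $n$, since $j<z$. Otherwise $n$ runs over a progression with rough common difference $dd'\le x^{2/3-\eps/2}$. By Lemma \ref{L4}, the sum of $f_\flat(n)f_\flat(n+j)$ over it is
$$
\frac H{dd'}\big(c_j+O(e^{-s})\big).
$$
We may restore the pairs with $(d,d')>1$ to the main term, since their total weight is
$$
\sum_{(d,d')>1}\frac{\nu_\ell\nu_{\ell'}}{dd'}\ll\sum_{p>z}\frac{\log^2x}{p^2}=o(1).
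$$
The main term then factors, and it vanishes by (\ref{nu}). Therefore
$$
\sum_{n\in I'}\beta(n)\beta(n+j)\ll Hs^2e^{-s}.
$$
Bounding the diagonal terms trivially, we get
$$
\sum_{n\in I}\Big|\sum_{0\le j<h}\beta(n+j)\Big|^2\ll H\big(hR^2+h^2s^2e^{-s}\big).
$$

Lemma \ref{L2} and (\ref{corr2}) now give
$$
\frac Hs\ll H\big(Rh^{-1/2}+se^{-s/2}\big)+hR\,\big(S(x,H)+1\big).
$$
Choose first $s$, and then $h$, so large that the first term on the right can be absorbed into the left. Neither choice depends on $x$, so $S(x,H)\gg_{f,\eps}H$. \qed

\section{Proof of Proposition \ref{P4}.}

In this section $Z=q^\delta$ and $A=q^{1/6}$, and $q$ takes the place of $x$ in our conventions. A star on a sum restricts its variable to integers coprime to $q$.

The number of $d\le q$ composed of primes dividing $q$ is at most
$$
q^{\delta/2}\prod_{p\mid q}(1-p^{-\delta/2})^{-1}\le Z .
$$
Write each $n\le y$ as $dm$, with such a $d$ and $(m,q)=1$. We find some $t\le y$ with $|\sum^*_{m\le t}f(m)|\ge y/Z^2$.

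Choose a smooth function $w$, supported in $(0,t)$, with $0\le w\le1$, with $w=1$ on $[y/Z^3,t-y/Z^3]$, and with $w^{(j)}\ll_j(Z^3/y)^j$. Put $\sigma_0=\sum^*_mf(m)w(m)$ and $W=\int w$. Then
\begin{equation}\label{bigq}
|\sigma_0|\gg y/Z^2,\qquad W\gg y/Z^2 .
\end{equation}

\begin{lem}\label{L5}
Let $E=Ay^2q^{-1-\eps/3}$. If $(\rho,q)=1$ and $|\xi_a|,|\eta_b|\le1$, then
$$
\sideset{}{^*}\sum_{a\le A}\ \sideset{}{^*}\sum_{b\le y}\xi_a\eta_b
\bigg(\sum_{m:\ abm\equiv\rho\ (q)}w(m)-\frac Wq\bigg)\ll E .
$$
\end{lem}

Suppose that $f(n)=c$ for all $n\le q^{11/6+3\eps}$ in the reduced class $\rho$ modulo $q$. For $u\in\{1,p_0\}$, put
$$
\Sigma_u=\sum_{\substack{a\le A,\ b,\ m\\ uabm\equiv\rho\ (q)}}f(m)w(m)w(b).
$$
Summing over $b$ by Lemma \ref{L5} gives
$$
\Sigma_u=\frac{\sigma_0W}q\sideset{}{^*}\sum_{a\le A}1+O(E).
$$
In every non-zero term, $uabm\le ZAy^2\le q^{11/6+3\eps}$, and so $f(m)=cf(u)f(a)f(b)$. Substituting this and summing over $m$ gives
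$$
\Sigma_u=cf(u)\,\frac{\sigma_0W}q\sideset{}{^*}\sum_{a\le A}f(a)+O(E).
$$

The second formula shows that $\Sigma_1+\Sigma_{p_0}\ll E$. In the first, $\sum^*_{a\le A}1=A\varphi(q)/q+O(\tau(q))\ge A/Z$. Together with (\ref{bigq}), this shows that $|\Sigma_1+\Sigma_{p_0}|\gg Ay^2/(qZ^5)$, a contradiction. \qed

\section{Proofs of Lemmas.}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{L1}]
By Poisson summation, the expression in parentheses equals
$$
\frac L{rab}\sum_{k\ne0}e\Big(\frac{k\rho}r\Big)\int_0^1\Phi(t)\,e\Big(-\frac{k(X+Lt)}{rab}\Big)dt .
$$
The integral is $O_j((|k|L/(rab))^{-j})$ for every $j$. So, with total error $O(1)$, we may keep only the terms with
$$
|k|\le K:=8ZrAB/L\le x^{1/11-\eps}Z^{O(1)}.
$$
Fix $t$ and put $Y=(X+Lt)/r$. It suffices to prove that $T\ll ABx^{-\eps/3}$, where
$$
T=\sum_{B\le b\le4B}\bigg|\sum_{\substack{a\sim A\\ b\in J_a}}\ \sum_{0<|k|\le K}\gamma_{a,k}\,e\Big(-\frac{kY}{ab}\Big)\bigg|
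$$
and $\gamma_{a,k}=\xi_a(A/a)e(k\rho/r)$. By Cauchy's inequality,
$$
T^2\ll B\sum_{a,a',k,k'}\bigg|\sum_{b\in J_a\cap J_{a'}}e\Big(\frac{Y\Delta}{aa'b}\Big)\bigg|,
\qquad\Delta=ka'-k'a .
$$

By the divisor bound, $O(AKZ)$ quadruples have $\Delta=0$. For the others, put $F=Y|\Delta|/(aa'B)$. Since $1\le|\Delta|\le4AK$, we have
$$
x^{4/11}Z^{-O(1)}\le F\le x^{6/11}Z^{O(1)} .
$$
The phase has second derivative of size $F/B^2$. Van der Corput's second derivative test \cite[Corollary 8.13]{IK} bounds the inner sum by
$$
O(F^{1/2}+BF^{-1/2})\ll x^{3/11}Z^{O(1)} .
$$
Hence
$$
\frac{T^2}{(AB)^2}\ll Z^{O(1)}\Big(\frac KA+\frac{K^2x^{3/11}}B\Big)\ll Z^{O(1)}x^{-\eps},
$$
which is enough.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L2}]
For $0\le j<h$, replacing $n$ by $n+j$ in the summand changes $\sum_{n\in I}f(n)\beta(n)$ by $O(hR)$. We have $f(n+j)=f(n)$ unless $n$ is within $h$ of a sign change counted by $S(x,H)$, or of the right endpoint of $I$. Thus
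$$
\sum_{n\in I}f(n)\beta(n)=\sum_{n\in I}f(n)\beta(n+j)+O\big(hR(S(x,H)+1)\big).
$$
Now average over $j$ and apply Cauchy's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
Put $F(t)=\sum_{n\le t}f(n)/n$. By (\ref{LSD}) and partial summation,
\begin{equation}\label{logmean}
F(t)=(c_1+o(1))(\log t)^\alpha,\qquad c_1=c_0/\Gamma(\alpha+1)>0 .
\end{equation}
When $\alpha<0$, this uses the fact that the convergent series $\sum f(n)/n$ has sum zero. That follows from the Euler product, since $\sum f(p)/p=-\infty$. In particular, $F(t)\ll(\log2t)^\alpha$ for $t\ge1$.

We have $f_\sharp=f*g$, where $g$ is multiplicative, with $g(p^k)=1-f(p)$ for $p\le z$ and $g(p^k)=0$ for $p>z$, for all $k\ge1$. Thus $g\ge0$, and
\begin{equation}\label{conv}
\sum_{M_1<m\le M_2}\frac{f_\sharp(m)}m=\sum_b\frac{g(b)}b\big(F(M_2/b)-F(M_1/b)\big).
\end{equation}
By (\ref{density}),
$$
G:=\sum_b\frac{g(b)}b=\prod_{p\le z}\Big(1+\frac{1-f(p)}{p-1}\Big)\asymp(\log z)^{1-\alpha}.
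$$

Put $g_1(b)=g(b)b^{1/\log z}$. Comparing Euler products gives $\sum g_1(b)/b\ll G$, and so $\sum_{b>x^{1/4}}g(b)/b\ll e^{-s}G$. For $b\le x^{1/4}$, the difference in (\ref{conv}) has the sign of $\alpha$ and size $\asymp(\log x)^\alpha$, by (\ref{logmean}). These $b$ therefore contribute an amount with the sign of $\alpha$ and of size
$$
\asymp G(\log x)^\alpha\asymp s^{\alpha-1}\log x .
$$

For the remaining $b$, we use the bound
$$
\sum_{b\le T}g_1(b)\ll\frac T{\log T}\sum_{b\le T}\frac{g_1(b)}b
$$
of \cite[Theorem 01]{HT}. It applies uniformly, because $g_1$ is non-negative and multiplicative, with $g_1(p)\le2e$ and $g_1(p^k)\le2p^{k/4}$. For $B\ge x^{1/5}$, it gives
$$
\sum_{b\sim B}\frac{g(b)}b\ll\frac{B^{-1/\log z}\,G}{\log x}\le\frac{e^{-s}G}{\log x}.
$$
Splitting according to the dyadic size of $M_i/b$, and using $\alpha>-1$, we get
$$
\sum_{b>x^{1/4}}\frac{g(b)}b|F(M_i/b)|\ll\frac{e^{-s}G}{\log x}\sum_{1\le j\le2\log x}j^\alpha\ll e^{-s}G(\log x)^\alpha
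$$
for $i=1,2$. This is negligible when $s$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
For $z$-smooth $b$ and $b'$, let $\pi(b,b')$ be the natural density of the integers $n$ with $n_\flat=b$ and $(n+j)_\flat=b'$. The density of the integers with $n_\flat=b$ is $V/b$. These densities sum to $1$, and, with $b$ running over $z$-smooth numbers,
$$
\sum_{b>z^{2s}}\frac Vb\le e^{-2s}V\prod_{p\le z}\big(1-p^{-1+1/\log z}\big)^{-1}\ll e^{-2s}.
$$
Hence the sum of $\pi(b,b')$ over $b,b'\le z^{2s}$ is $1+O(e^{-2s})$.

For each such pair, we claim that
\begin{equation}\label{kub}
\#\{n\in P:n_\flat=b,\ (n+j)_\flat=b'\}=N\pi(b,b')\big(1+O(e^{-s})\big)+O(z^{2s}).
\end{equation}
The conditions $b\mid n$ and $b'\mid n+j$, if compatible, define a subprogression of $P$. On it, the conditions $p\nmid n/b$ and $p\nmid(n+j)/b'$ exclude either every value of the index, or at most $\min(2,p-1)$ classes modulo $p$.

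If the divisibility conditions are incompatible, or some $p\le z$ excludes every index, then the count and $\pi(b,b')$ are both zero. Otherwise (\ref{FL}) applies. The common difference of $P$ is invertible modulo every power of every $p\le z$, so the local densities agree with those of the set of all integers. This proves (\ref{kub}).

Summed over all pairs, the last error term in (\ref{kub}) is $O(z^{6s})=O(Ne^{-s})$. So these pairs account for all but $O(Ne^{-s})$ terms of $P$. The lemma follows with
$$
c_j=\sum_{b,b'\le z^{2s}}f(bb')\pi(b,b').
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
By Poisson summation, the expression in parentheses equals
$$
\frac1q\sum_{k\ne0}\widehat w(k/q)\,e\big(k\rho\,\overline{ab}/q\big),
$$
where the bar denotes an inverse modulo $q$. We have $|\widehat w|\le y$. Repeated integration by parts shows that the terms with $|k|>K:=Z^4q/y$ contribute $O(1)$ in all. So it suffices to prove that $T\ll Ayq^{-\eps/3}$, where
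$$
T=\sideset{}{^*}\sum_{b\le y}\bigg|\sideset{}{^*}\sum_{a\le A}\ \sum_{0<|k|\le K}\gamma_{a,k}\,e\big(k\rho\,\overline{ab}/q\big)\bigg|,\qquad|\gamma_{a,k}|\le1 .
$$
By Cauchy's inequality,
$$
T^2\le y\sum_{a,a',k,k'}\bigg|\sideset{}{^*}\sum_{b\le y}e\big(\rho\Delta\,\overline{aa'b}/q\big)\bigg|,\qquad\Delta=ka'-k'a .
$$

Each value of $\Delta$ arises from $O(AKZ)$ quadruples. When $\Delta=0$, we bound the inner sum by $y$. When $\Delta\ne0$, completion and Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK} bound it by $O(\tau(q)(\Delta,q)^{1/2}q^{1/2}\log q)$, since $y\le q$. Also,
$$
\sum_{0<|\Delta|\le2AK}(\Delta,q)\ll AK\tau(q).
$$
Recalling that $A=q^{1/6}$, $y=q^{5/6+\eps}$ and $K=Z^4q^{1/6-\eps}$, we obtain
$$
\frac{T^2}{(Ay)^2}\ll Z^{O(1)}\Big(\frac KA+\frac{K^2q^{1/2}}y\Big)\ll Z^{O(1)}q^{-\eps},
$$
which is enough.
\end{proof}

\end{document}
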